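\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\title{The Multi-Bubble Theorem on $\HH^n$ for Small Total Volume}
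\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-bubble conjecture asserts that, for $k\le n+1$, standard bubbles are the unique least-perimeter way to enclose and separate $k$ prescribed volumes in an $n$-dimensional model space. Following the work of Milman and Neeman on up to five bubbles, it was recently established on $\R^n$ and $\S^n$. On hyperbolic space $\HH^n$ with $n\ge3$, the literature stops at two bubbles.

We prove the conjecture on $\HH^n$, including uniqueness, for every $n\ge2$ and every $k\le n+1$, provided that the total volume is at most a constant depending only on $n$. The ratios of the volumes are arbitrary. We write hyperbolic perimeter as an average of Euclidean perimeters, which reduces the problem to an inequality involving only volumes. That inequality follows from a quantitative first-moment inequality whose constants do not depend on the volumes. The conjecture for large volumes remains open.
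\end{abstract}

\section{Introduction}

A \emph{$k$-cluster} $\Omega$ in an $n$-dimensional Riemannian manifold is a family of pairwise disjoint Borel sets $\Omega_1,\ldots,\Omega_k$ of finite volume and finite perimeter. The complement $\Omega_0$ of their union is the exterior. Cells may be disconnected, and we identify sets which differ by a null set. The volume and total perimeter of $\Omega$ are
\[
V(\Omega):=(|\Omega_1|,\ldots,|\Omega_k|),\qquad A(\Omega):=\frac12\sum_{i=0}^k \mathrm{Per}(\Omega_i).
\]
The multi-bubble problem is to minimize $A(\Omega)$ given $V(\Omega)$. We study it on the hyperbolic space $\HH^n$ of curvature $-1$.

\begin{definition*}[Standard bubble]
Let $1\le k\le n+1$, and partition $\S^n$ into the Voronoi cells $\Omega_0,\ldots,\Omega_k$ of $k+1$ equidistant points. The M\"obius images of this partition are the standard $k$-bubbles on $\S^n$. Their stereographic projections from an interior point of $\Omega_0$ are the standard $k$-bubbles on $\R^n$. A standard $k$-bubble on $\HH^n$ is a Euclidean one whose bounded cells are compactly contained in the Poincar\'e ball.
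\end{definition*}

The following is the hyperbolic counterpart of Sullivan's conjecture \cite[Problem 2]{SM}.

\begin{conjecture*}[Multi-bubble conjecture on $\HH^n$]
For $1\le k\le n+1$ and $v\in(0,\infty)^k$, the minimizers of total perimeter among $k$-clusters of volume $v$ on $\HH^n$ are exactly the standard bubbles.
\end{conjecture*}

\subsection{Previously known and related results}

We refer to \cite{Survey} for the history of the problem.

\begin{itemize}
\item On $\R^n$ and $\S^n$ -- The double-bubble theorem in $\R^3$ is due to Hutchings--Morgan--Ritor\'e--Ros \cite{HMRR}. Milman and Neeman treated $k\le\min(4,n)$ in \cite{MN-Structure}. In \cite{MN-Quintuple} they treated $k=5\le n$, without uniqueness on $\R^n$. Wang settled the range $k\le n$ \cite{Wang-Noncritical} and then the entire range $k\le n+1$ \cite{Wang-Sullivan}; see also \cite{Critical1,Critical2} for $k=n+1$. Lu--Wang--Wang--Xia--Zhang \cite{LWWXZ} extended these theorems to manifolds with non-negative Ricci curvature.
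\item On $\HH^n$ -- After partial results in \cite{CF,Corneli}, the double-bubble case was completed by Wang \cite{Wang-Noncritical}, who also treated triple bubbles on $\HH^2$ \cite{Wang-Plane}. Milman and Xu \cite{MX} proved that standard bubbles are stable for $n\ge3$ and $k\le n+1$.
\end{itemize}

\subsection{Confirmation of the conjecture for small total volume}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is $\bar v_n>0$ with the following property. Let $1\le k\le n+1$, and let $v\in(0,\infty)^k$ satisfy $v_1+\cdots+v_k\le\bar v_n$. Then a standard $k$-bubble minimizes total perimeter among all $k$-clusters of volume $v$ on $\HH^n$, and it is the only minimizer up to isometries.
\end{theorem}

In particular, the quintuple-bubble theorem of \cite{MN-Quintuple} holds on $\HH^n$, with uniqueness, for all $n\ge4$ and small total volume. After rescaling, Theorem \ref{thm:main} extends the range of curvatures $K$ for which the multi-bubble theorem is known from $K\ge0$ to $K\ge-(\bar v_n/\sum_i v_i)^{2/n}$. We deduce it from the following statement.

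\begin{theorem}\label{thm:diameter}
For every $n\ge2$ there is $\bar r_n>0$ with the following property. If $k\le n+1$ and the cells $\Omega_1,\ldots,\Omega_k$ have positive volume and lie in a ball of radius $\bar r_n$ in $\HH^n$, then $A(\Omega)$ is at least the perimeter of the standard bubble of the same volume. Equality holds only if $\Omega$ is standard.
\end{theorem}

\subsection{The challenge}

The proofs on $\S^n$ apply a maximum principle along the M\"obius orbit of a cluster. In negative curvature the relevant Laplacian turns into a wave operator, so there is no maximum principle. One could instead try to perturb the Euclidean theorem by a compactness argument. The resulting threshold would depend on the ratios $v_i/v_j$, since the effect of curvature on a large cell may exceed the entire perimeter of a tiny one.

We start from an exact identity: hyperbolic area is the average of the areas in the flat metrics attached to the points at infinity. Applying the Euclidean theorem in each of these metrics leaves an inequality between weighted volumes (Proposition \ref{prop:volumes}). To first order in the curvature, the difference between its two sides is the deficit $\dd\ge0$ in a first-moment inequality. Our main task is to bound all the higher-order terms by a dimensional multiple of $\dd$.

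Several ideas come from earlier work. Perturbing the Gram matrix of a Voronoi cluster goes back to \cite{MN-Quintuple}. Concavity in the Gram matrix, and the use of rotations to cancel the flux through each interface, are due to Wang \cite{Wang-Sullivan} on $\S^n$. The spherical case of our volume formula, and the use of a Pr\'ekopa-type inequality in this context, appear in \cite{LWWXZ}. What we add is the uniform quantitative moment inequality of Section \ref{sec:moment} and the continuation to negative curvature in Section \ref{sec:local}.

We use two recent theorems without proof. In both, $n\ge2$ and $1\le k\le n+1$.

\begin{theorem}[{\cite[Theorem 1.1]{Wang-Sullivan}, \cite[Corollary 6.1]{LWWXZ}}]\label{thm:Euclid}
Standard $k$-bubbles on $\R^n$ minimize total perimeter among $k$-clusters of the same volume.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LWWXZ}}]\label{thm:Schwarz}
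Let $v$ be a harmonic map from $\HH^{n+1}$ to $\{v\in(0,\infty)^{k+1};\ \sum_i v_i=|\S^n|\}$, and let $I(v)$ be the perimeter of the standard bubble of volume $v$ on $\S^n$. Then $(\Delta+n-1)(I\circ v)\ge0$.
\end{theorem}

\section{Standard bubbles and the model profile}\label{sec:model}

Throughout, $1\le k\le n+1$ and $m:=n-1$. The letters $c,C$ denote positive constants depending only on $n$, and $X\asymp Y$ means $cY\le X\le CY$. Every family indexed by $1,\ldots,k$ is extended by zero at the index $0$. In particular $e_0=0$, where $\{e_i\}$ is the standard basis of $\R^k$. We abbreviate $e_{ij}=e_i-e_j$, and likewise $u_{ij}$, $\kappa_{ij}$ and $a_{ij}$. Sums over $i<j$ include $i=0$.

\subsection{Quadratic polynomials}

Let $\Q$ be the space of polynomials $u(x)=a+\scalar{\mathbf c,x}-\frac{\kappa}{2}|x|^2$ on $\R^n$. It carries the Lorentzian form
\begin{equation}\label{eq:form}
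[u,u']:=\scalar{\mathbf c,\mathbf c'}+a\kappa'+a'\kappa=\scalar{\nabla u,\nabla u'}-\tfrac1n(u\Delta u'+u'\Delta u).
\end{equation}
For $\ell\in\Q$, the metric $g_\ell:=\ell^{-2}|dx|^2$ on $\{\ell>0\}$ has constant curvature $-[\ell,\ell]$.

A tuple $u=(u_1,\ldots,u_k)\in\Q^k$ has Gram matrix $\Gamma=([u_i,u_j])$ and defines the cells
\[
\Omega_i(u):=\{u_i>u_j\ \text{ for all } j\in\{0,\ldots,k\}\setminus\{i\}\}.
\]
For $\xi=(\xi_{ij})_{i<j}$, let $\Gamma_\xi$ be the symmetric matrix with $e_{ij}^T\Gamma_\xi e_{ij}=1+\xi_{ij}$. The matrix $\Gamma_0$ is positive definite, with diagonal entries $1$ and off-diagonal entries $1/2$.

Suppose that $\Gamma>0$. Then some positive $b\in\Q$ with $[b,b]=-1$ is orthogonal to all the $u_i$. An orthonormal basis of $b^\perp$, divided by $b$, gives an inverse stereographic projection $\omega:\R^n\to\S^n$ with $d\omega=b^{-n}dx$. In these coordinates,
\begin{equation}\label{eq:sphere}
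u=b\,Y\omega,\qquad \ell=b\,(\lambda+\scalar{\theta,\omega}),\qquad YY^T=\Gamma,\qquad Y\theta=([u_i,\ell])_i,\qquad \lambda^2-|\theta|^2=-[\ell,\ell].
\end{equation}
Thus the standard bubbles are the clusters $\Omega(u)$ with $\Gamma=\Gamma_0$.

\subsection{An integral representation}

Set $\varphi(y):=\max(0,y_1,\ldots,y_k)$ on $\R^k$. Its Hessian is $\sum_{i<j}e_{ij}e_{ij}^T\,\pi_{ij}$, where $\pi_{ij}$ is $|e_{ij}|^{-1}$ times Lebesgue measure on $\Pi_{ij}:=\{y_i=y_j=\varphi(y)\}$.

Call $(\Gamma,\kappa,K)$ \emph{admissible} if $\Gamma>0$, $\kappa\in(0,\infty)^k$ and $\kappa_i^2+K\Gamma_{ii}>0$ for all $i$. Let $\gamma_\Gamma$ be the centered Gaussian density with covariance $\Gamma$. For $\nu\ge-1$ put
\[
\rho_\nu(y):=\frac{(2\pi)^{n/2}}{(n-1)!}\int_0^\infty t^{\frac n2-1+\nu}e^{-Kt/2}\gamma_{\Gamma/t}(y)\,dt=\frac{c_{n,k,\nu}}{\sqrt{\det\Gamma}}\,(y^T\Gamma^{-1}y+K)^{-\frac{n+k}2-\nu},
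\]
and for $\nu\ge0$ put
\[
\Psi_\nu(\Gamma,\kappa,K):=\int_{\R^k}\varphi(y)\rho_\nu(y+\kappa)\,dy .
\]
Admissibility keeps the support of $\varphi$ away from the singularity of $\rho_\nu(\cdot+\kappa)$. We also define
\[
w_{ij}:=\int\rho_0(y+\kappa)\,d\pi_{ij},\qquad \alpha_{ij}:=\int\rho_{-1}(y+\kappa)\,d\pi_{ij},\qquad F:=\sum_{i<j}w_{ij}\,e_{ij}e_{ij}^T>0 .
\]
Below, $\nabla\Psi_\nu$ is the gradient in $\kappa$. Since $2\partial_\Gamma\rho_\nu=\nabla^2\rho_{\nu-1}$ and $2\partial_K\rho_\nu=-\rho_{\nu+1}$, we have
\begin{equation}\label{eq:derivatives}
\nabla^2\Psi_0=2\partial_\Gamma\Psi_1=F,\qquad 2\partial_K\Psi_0=-\Psi_1 .
\end{equation}
The scalings $\Psi_\nu(\Gamma,s\kappa,s^2K)=s^{-m-2\nu}\Psi_\nu$ and $\Psi_1(s^2\Gamma,s\kappa,K)=s\Psi_1$ give
\begin{equation}\label{eq:Euler}
\scalar{\kappa,\nabla\Psi_\nu}+2K\partial_K\Psi_\nu=-(m+2\nu)\Psi_\nu,\qquad \tr(F\Gamma)+\scalar{\kappa,\nabla\Psi_1}=\Psi_1 .
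\end{equation}
In particular, $F\kappa=-n\nabla\Psi_0$ when $K=0$.

\begin{lemma}\label{lem:rep}
Let $u\in\Q^k$ have Gram matrix $\Gamma>0$, let $\ell\in\Q$, and set $K=-[\ell,\ell]$ and $\kappa_i=[u_i,\ell]$. Assume that each $\{u_i\ge0\}$ is a ball on which $\ell>0$. If $K>0$, assume also that all $\kappa_i>0$. Then $(\Gamma,\kappa,K)$ is admissible, and in the metric $g_\ell$,
\[
V(\Omega(u))=-\nabla\Psi_0,\qquad n\int\varphi(u)\,\ell^{-n-1}dx=\Psi_1 .
\]
If $\Gamma=\Gamma_0$, then also
\[
A(\Omega(u))=n\scalar{\kappa,V}+K\Psi_1=m(\Psi_0+\scalar{\kappa,V}).
\]
Every admissible triple arises in this way with $\ell=1+K|x|^2/4$. For $K\le0$, the triple determines $\Omega(u)$ up to isometry.
\end{lemma}

\begin{proof}
Use \eqref{eq:sphere}. The function $\lambda+\scalar{\theta,\omega}$ is positive on a closed hemisphere, so $\lambda>0$. The minimum of $\scalar{\theta,\omega}$ on the hemisphere $\{u_i\ge0\}$ is $-(|\theta|^2-\kappa_i^2/\Gamma_{ii})^{1/2}$ if $\kappa_i>0$, and $-|\theta|$ otherwise. This gives admissibility.

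Conversely, given an admissible triple, choose $Y$, $\theta$ and $\lambda>0$ as in \eqref{eq:sphere}, project from $-\theta/|\theta|$, and rescale. For uniqueness, note that $u_1,\ldots,u_k,\ell$ are linearly independent because $\lambda\ne0$. By Witt's theorem, two realizations differ by a Lorentz transformation fixing $\ell$. It preserves time orientation, since $\lambda>0$ in both, and so it is induced by an isometry of $g_\ell$.

Let $\psi\ge0$ be homogeneous of degree $\nu\in\{0,1\}$ and vanish where $\varphi$ does. In polar coordinates,
\[
\int\psi(u)\ell^{-n-\nu}dx=\int_{\S^n}\frac{\psi(Y\omega)\,d\omega}{(\lambda+\scalar{\theta,\omega})^{n+\nu}}=\frac1{(m+\nu)!}\int_{\R^{n+1}}\psi(YX)\,e^{-\scalar{\theta,X}}\,\frac{e^{-\lambda|X|}}{|X|}\,dX .
\]
Insert $e^{-\lambda|X|}/|X|=\int_0^\infty(2\pi t^3)^{-1/2}e^{-|X|^2/2t-\lambda^2t/2}dt$ and complete the square. The result is $n^{-\nu}\int\psi(y)\rho_\nu(y+\kappa)dy$. Taking $\psi=\partial_i\varphi$ and $\psi=\varphi$ gives the first two formulas.

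By \eqref{eq:form}, the field $X_i=\ell^{2-n}\nabla(u_i/\ell)$ has divergence $-n\ell^{-n}(\kappa_i+Ku_i/\ell)$. If $\Gamma=\Gamma_0$, then $|\nabla u_{ij}|=1$ on $\{u_{ij}=0\}$. Hence on the interface between cells $i$ and $j$, the component of $X_i-X_j$ along the outer normal of $\Omega_i$ is $-\ell^{-m}$. Applying the divergence theorem in each cell gives $A=n\scalar{\kappa,V}+K\Psi_1$. The second expression for $A$ follows from \eqref{eq:derivatives} and \eqref{eq:Euler}.
\end{proof}

\subsection{Estimates independent of the volume ratios}

Given $\kappa\in(0,\infty)^k$, set $r_i:=1/\kappa_i$, $r_0:=\infty$ and $r_{ij}:=\min(r_i,r_j)$. For a multi-index $\beta\neq0$, set $r_\beta:=\min\{r_i;\ \beta_i\ne0\}$. For $\eta>0$, consider the complex polydisc
\[
\cP(\kappa):=\{(\Gamma_\xi,\kappa',K);\ |\xi_{ij}|<\eta,\ |\kappa_i'-\kappa_i|<\eta\kappa_i,\ |K|<\eta\min\nolimits_i\kappa_i^2\}.
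\]

\begin{lemma}\label{lem:estimates}
There is $\eta=\eta(n)>0$, fixed from now on, such that the following hold.
\begin{enumerate}
\item[(i)] At real points of $\cP(\kappa)$, we have $-\partial_i\Psi_0\asymp r_i^n$, $w_{ij}\asymp r_{ij}^{n+1}$ and $\alpha_{ij}\asymp r_{ij}^{n-1}$. In particular, $F\asymp\mathrm{diag}(r_i^{n+1})$ as quadratic forms.
\item[(ii)] $\Psi_0$ and $\Psi_1$ extend holomorphically to $\cP(\kappa)$, where $|\partial_\kappa^\beta\Psi_\nu|\le Cr_\beta^{m+2\nu+|\beta|}$ for $1\le|\beta|\le3$. In particular, $|w_{ij}|\le Cr_{ij}^{n+1}$ and $|\partial_lw_{ij}|\le C\min(r_l,r_{ij})^{n+2}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the support of $\varphi$ we have $\rho_\nu(y+\kappa)\asymp|y+\kappa|^{-n-k-2\nu}$. Let $R=1/r_{ij}$. The set $\Pi_{ij}+\kappa$ lies in a hyperplane and at distance at least $R$ from the origin. It also has a part of measure at least $cR^{k-1}$ within distance $CR$ of the origin. Indeed, take $y_l+\kappa_l\in[-R,0]$ for $l\ne i,j$, and take $y_i=y_j\in[0,R]$ if $i\neq0$. This gives the bounds on $w_{ij}$ and $\alpha_{ij}$. The set $\{y_i=\varphi(y)\}+\kappa$ is treated in the same way, with $R=\kappa_i$.

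(ii) Choose $l$ with $\beta_l\neq0$ and $r_l=r_\beta$, and write
\[
\partial_l\Psi_\nu=-\int_{\{y_l=\varphi(y)\}}\rho_\nu(y+\kappa)\,dy .
\]
On this domain $|y+\kappa|\ge\kappa_l$. Let all further derivatives fall on $\rho_\nu$. For real $y\neq0$, the function $\rho_\nu(y')$ is holomorphic and $O(|y|^{-n-k-2\nu})$ in the region $|y'-y|<c|y|$, $|\xi|<c$, $|K|<c|y|^2$. Cauchy's estimates therefore give, at $(\Gamma_0,\kappa,0)$,
\[
|\partial_\kappa^\beta\partial_\xi^\gamma\partial_K^j\Psi_\nu|\le C^{N+1}N!\,r_\beta^{m+2\nu+|\beta|+2j},\qquad N=|\beta|+|\gamma|+j .
\]
The same holds for $\beta=0$, with $r_\beta$ replaced by $\max_{i\ge1} r_i$. Since $r_\beta\kappa_i\le1$ whenever $\beta_i\ne0$, the Taylor series converge on $\cP(\kappa)$ with the stated bounds if $\eta$ is small. Finally, $w_{ij}=-\partial_i\partial_j\Psi_0$ for $i,j\ge1$, and $w_{0j}=\sum_{i\ge1}\partial_i\partial_j\Psi_0$.
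\end{proof}

For $v\in[0,\infty)^k$ write $|v|=\sum_iv_i$. When $|K||v|^{2/n}\le c$, define the model profile by
\begin{equation}\label{eq:profile}
I_K(v):=m\inf_\kappa\big(\Psi_0(\Gamma_0,\kappa,K)+\scalar{\kappa,v}\big),
\end{equation}
where the infimum is over admissible $\kappa$. This function is non-decreasing and upper semi-continuous. Letting $\kappa_i\to\infty$ shows that zero entries of $v$ may be deleted.

\begin{lemma}\label{lem:profile}
If all $v_i>0$ and $|K||v|^{2/n}\le c$, then the infimum is attained at a unique $\kappa$, and $r_i^n\asymp v_i$. Moreover, $I_K(v)$ is the perimeter of a standard bubble of volume $v$ in curvature $K$, and $\nabla^2I_K=-mF^{-1}$. For $K\le0$ this bubble is unique up to isometry, and $I_K(v)\le C|v|^{m/n}$.
\end{lemma}

\begin{proof}
Minimize over $\{\kappa_i\ge\kappa_*\ \forall i\}$, where $\kappa_*=c_1|v|^{-1/n}$. If $c_1$ is small and $|K|<\eta\kappa_*^2$, then Lemma \ref{lem:estimates} gives $-\partial_i\Psi_0>|v|$ whenever $\kappa_i=\kappa_*$. The minimum is therefore interior, and $-\nabla\Psi_0=v$ there. The remaining claims follow from the strict convexity of $\Psi_0$ and Lemmas \ref{lem:rep} and \ref{lem:estimates}.
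\end{proof}

\section{A quantitative moment inequality}\label{sec:moment}

In this section $K=0$ and $\kappa\in(0,\infty)^k$ is fixed. We consider only tuples of the form
\begin{equation}\label{eq:tuples}
u_i(x)=a_i+\scalar{\mathbf c_i,x}-\tfrac{\kappa_i}2|x|^2 .
\end{equation}
Changing the constants $a_i$ moves $\Gamma$ along the $k$-dimensional space $\cE:=\{a\kappa^T+\kappa a^T;\ a\in\R^k\}$. The restriction of $\Gamma$ to $\kappa^\perp$ records the mutual distances of the centers $\mathbf c_i/\kappa_i$. Hence $\Gamma$ determines $u$ up to an isometry of $\R^n$. Since $k\le n+1$, every matrix in the open convex set $\cO:=\{\Gamma;\ \Gamma>0\text{ on }\kappa^\perp\}$ is realized by a tuple, which may be chosen to depend smoothly on $\Gamma$.

\subsection{Derivatives in the Gram matrix}

Let $\psi$ be either $\varphi$ or its smooth approximation $\varphi_\tau(y):=\tau\log\sum_{i=0}^ke^{y_i/\tau}$. Define
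\[
U(\Gamma):=\int_{\R^n}\psi(u)\,dx,\qquad G(y):=\int_{\R^n}\int_0^\infty\psi(u(x)-q\kappa+y)\,q\,dq\,dx .
\]
Write $D_v$ for the directional derivative in $y$, and $H:\nabla^2=\sum H_{ij}\partial_i\partial_j$. We claim that
\begin{equation}\label{eq:heat}
U'[H]=\tfrac12(H:\nabla^2)D_\kappa G(0),\qquad U''[H,H]=\tfrac14(H:\nabla^2)^2G(0),
\end{equation}
on $\cO$ if $\psi=\varphi_\tau$, and on $\{\Gamma>0\}$ if $\psi=\varphi$.

To see this, let $f$ be $\varphi_\tau$ or one of its derivatives. Put $\mu_0(f)=\int f(u)dx$, and $\mu_\nu(f)=\iint f(u-q\kappa)q^{\nu-1}dq\,dx$ for $\nu=1,2$. Integrating by parts in $q$ and in $x$ gives, for $\nu=0,1$,
\[
\mu_\nu(f)=\sum_j\kappa_j\,\mu_{\nu+1}(\partial_jf),\qquad \mu_\nu(xf)=\sum_j\mathbf c_j\,\mu_{\nu+1}(\partial_jf).
\]
So along any curve of tuples, $\frac{d}{dt}\mu_\nu(f)=\frac12\mu_{\nu+1}(\dot\Gamma:\nabla^2f)$. This proves \eqref{eq:heat} for $\varphi_\tau$.

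Letting $\tau\to0$ gives \eqref{eq:heat} for $\varphi$ in the sense of distributions, and both sides are smooth for $\Gamma>0$. Indeed, $U=\Psi_1/n$ by Lemma \ref{lem:rep}, while $(2\pi)^2G(y)$ is the value at $\Gamma+y\kappa^T+\kappa y^T$ of the function $U$ in dimension $n+4$.

Put $\partial_0:=-\sum_{i\ge1}\partial_i$. For distinct $i,j,l\in\{0,\ldots,k\}$, define
\[
f_{ij}:=-\partial_i\partial_jG,\qquad t_{ijl}:=\partial_i\partial_j\partial_lG(0),\qquad\text{so that}\qquad \nabla^2G=\sum_{i<j}f_{ij}\,e_{ij}e_{ij}^T .
\]
We will use the variable $s=q+|x|^2/2$. Then $L(x,s):=u(x)-q\kappa$ is an affine map of $\R^{n+1}$ onto $\R^k$, and $q$ is a concave function of $(x,s)$.

\begin{lemma}\label{lem:gauge}
Let either $\psi=\varphi_\tau$ and $\Gamma\in\cO$, or $\psi=\varphi$ and $\Gamma=\Gamma_0$. Then there are a linear map $H\mapsto H'\in H+\cE$ on symmetric matrices and vectors $v_{ij}=v_{ij}(H)$ such that
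\[
D_{v_{ij}}f_{ij}(0)=0,\qquad\scalar{v_{ij},e_{ij}}=\tfrac12e_{ij}^TH'e_{ij},\qquad U''[H',H']=\sum_{i<j}D^2_{v_{ij}}f_{ij}(0).
\]
\end{lemma}

\begin{proof}
We first check that $D_\kappa f_{ij}(0)$ and $t_{ijl}$ are positive. For $\varphi_\tau$, put $p_i=e^{y_i/\tau}/\sum_{j=0}^ke^{y_j/\tau}$. The two quantities are then $\mu_1(p_ip_j)/\tau$ and $2\mu_2(p_ip_jp_l)/\tau^2$.

For $\varphi$, we have $D_\kappa f_{ij}(0)=w_{ij}/n$ by \eqref{eq:derivatives} and \eqref{eq:heat}. The number $t_{ijl}$ is a positive multiple of the integral of $q_+$ over $L^{-1}(\Pi_{ij}\cap\Pi_{il})$. It is positive because $L$ vanishes at a point where $q>0$. Indeed, some $b=q_0+|x-x_0|^2/2$ with $q_0>0$ is orthogonal to all the $u_i$, which means that $u(x_0)=q_0\kappa$.

Let $a\in\R^k$, and let $Z$ be an antisymmetric $k\times k$ matrix, extended by $Z_{0i}=0$. Set
\[
M=\tfrac12H+a\kappa^T+Z,\qquad H'=M+M^T,\qquad v_{ij}=M^Te_{ij}.
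\]
The second identity is then clear. The third follows from $U''[H',H']=(M:\nabla^2)^2G(0)$. Writing $Z_{ijl}=Z_{ij}+Z_{jl}+Z_{li}$, the first identity becomes
\[
a_{ij}D_\kappa f_{ij}(0)+\sum_{l\ne i,j}t_{ijl}Z_{ijl}=-\tfrac12D_{He_{ij}}f_{ij}(0)\qquad(i<j).
\]
This is a square linear system for $(a,Z)$, so it suffices to show that the homogeneous system has only the zero solution. Multiplying by $a_{ij}$ and summing gives $\sum a_{ij}^2D_\kappa f_{ij}(0)=0$, so $a=0$. Multiplying by $Z_{ij}$ and summing then gives $\sum_{i<j<l}t_{ijl}Z_{ijl}^2=0$, so $Z_{ij}=Z_{0ij}=0$.
\end{proof}

\subsection{Concavity and uniform non-degeneracy}

The next lemma is a Euclidean form of Wang's Gram concavity \cite{Wang-Sullivan}.

\begin{lemma}\label{lem:support}
Let $\Gamma>0$, and let $\Omega_1,\ldots,\Omega_k\subset\R^n$ be bounded, disjoint and measurable, with volume vector $V=F(\Gamma,\kappa,0)\kappa/n$. Then every tuple \eqref{eq:tuples}, with Gram matrix $\tilde\Gamma$, satisfies
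\[
n\sum_i\int_{\Omega_i}u_i\,dx\le\Psi_1(\Gamma,\kappa,0)+\tfrac12\tr\big(F(\Gamma,\kappa,0)(\tilde\Gamma-\Gamma)\big).
\]
\end{lemma}

\begin{proof}
On $\cO$, let $\Theta(\cdot):=\inf_a\big(U(\cdot+a\kappa^T+\kappa a^T)-\scalar{a,V}\big)$.

First take $\psi=\varphi_\tau$. The function of $a$ is coercive and has positive-definite Hessian. Hence $\Theta$ is smooth, and $\Theta''[H,H]$ is the minimum of $U''$ over $H+\cE$, with $U''$ evaluated at the minimizing matrix. Since $p_ip_j$ and $q_+$ are log-concave, so is $f_{ij}$, by Pr\'ekopa's theorem \cite{Prekopa}. Thus $D_vf_{ij}(0)=0$ implies $D_v^2f_{ij}(0)\le0$, and Lemma \ref{lem:gauge} shows that $\Theta$ is concave.

As $\varphi_\tau$ decreases to $\varphi$ when $\tau\downarrow0$, the function $\Theta$ is also concave for $\psi=\varphi$. In that case $\Theta\le U$, with equality at the given $\Gamma$, because $a=0$ is a critical point of a convex function. Therefore $U'(\Gamma)=F/2n$ is a supergradient of $\Theta$. Finally, $\sum_i\int_{\Omega_i}u_i\le\Theta(\tilde\Gamma)$ when $\tilde\Gamma\in\cO$. The general case follows by perturbing the centers.
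\end{proof}

For the rest of this section, $w_{ij}$ is evaluated at $(\Gamma_0,\kappa,0)$, and $\|\xi\|_w^2:=\sum_{i<j}w_{ij}\xi_{ij}^2$. We identify a symmetric matrix $H$ with the vector $(e_{ij}^THe_{ij})_{i<j}$.

\begin{lemma}\label{lem:nondeg}
Relative to $\|\cdot\|_w$, every eigenvalue of the Hessian of $\xi\mapsto\Psi_1(\Gamma_\xi,\kappa,0)$ at $\xi=0$ has modulus at least $c$.
\end{lemma}

\begin{proof}
We show that the Hessian is at least $c\|\cdot\|_w^2$ on $\cE$, and at most $-c\|\cdot\|_w^2$ on the image of $H\mapsto H'$. These two subspaces span, so the min-max principle gives the claim.

Let $H=a\kappa^T+\kappa a^T$. We have $\partial_\Gamma^2\rho_1[H,H]=D_a^2D_\kappa^2\rho_{-1}$, and $\alpha_{ij}$ is homogeneous of degree $-m$ in $\kappa$. Using Lemma \ref{lem:estimates} and $|\kappa_{ij}|\le1/r_{ij}$, we get
\[
\partial_\Gamma^2\Psi_1[H,H]=mn\sum_{i<j}\alpha_{ij}a_{ij}^2\ge c\sum_{i<j}w_{ij}(2a_{ij}\kappa_{ij})^2=c\|H\|_w^2 .
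\]

For the second bound take $\psi=\varphi$ and fix $i<j$. Up to a constant factor, $f_{ij}(y)$ is the integral of $q_+$ over $\{L+y\in\Pi_{ij}\}$. With the same factor, $D_\kappa f_{ij}(0)=w_{ij}/n$ is the volume of the compact convex $n$-dimensional set $S:=\{L\in\Pi_{ij},\ q\ge0\}$. Let $q_*=\max_Sq$. Since $q$ is concave, its mean on $S$ is at least $q_*/(n+1)$. Hence
\begin{equation}\label{eq:mean}
f_{ij}(0)\ge\frac{q_*w_{ij}}{n(n+1)} .
\end{equation}

Write $L_{ij}=L_i-L_j$. Along a line in $\{q>0\}$,
\[
(-\log q)''=\frac{|\dot x|^2}q+\frac{\dot q^2}{q^2},\qquad \dot L_{ij}=\scalar{\nabla u_{ij},\dot x}-\kappa_{ij}\dot q .
\]
By Cauchy--Schwarz, $\dot L_{ij}^2\le(q|\nabla u_{ij}|^2+q^2\kappa_{ij}^2)(-\log q)''$. On $S$ we have $u_{ij}=q\kappa_{ij}$, so \eqref{eq:form} gives $|\nabla u_{ij}|^2=1-2q\kappa_{ij}^2$. The factor $q|\nabla u_{ij}|^2+q^2\kappa_{ij}^2$ is thus at most $q_*$ on $S$, and at most $2q_*$ on a convex neighborhood of $S$. On that neighborhood, $q_+\exp(L_{ij}^2/4q_*)$ is log-concave.

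By Pr\'ekopa's theorem, $t\mapsto f_{ij}(tv)\exp(t^2\scalar{v,e_{ij}}^2/4q_*)$ is log-concave near $t=0$. Taking $v=v_{ij}$ from Lemma \ref{lem:gauge} and using \eqref{eq:mean}, we obtain
\[
D^2_{v_{ij}}f_{ij}(0)\le-\frac{\scalar{v_{ij},e_{ij}}^2}{2q_*}f_{ij}(0)\le-c\,w_{ij}(e_{ij}^TH'e_{ij})^2 .
\]
Summing over $i<j$ completes the proof.
\end{proof}

\subsection{The deficit controls the Gram matrix}

Let $h(t):=\sqrt{1+t^2}-1$. Then $h(t)\asymp t^2/(1+|t|)$, and both $h(t)$ and $h'(t)^2$ are at most $th'(t)$.

\begin{proposition}\label{prop:moment}
Let $\Omega_1,\ldots,\Omega_k$ be disjoint measurable subsets of the closed unit ball, with positive volumes $V_i$. Let $\kappa$ satisfy $V=-\nabla\Psi_0(\Gamma_0,\kappa,0)$. Then there is a tuple \eqref{eq:tuples}, with Gram matrix $\Gamma_\xi$, such that
\begin{enumerate}
\item[(i)] $\sum_jF_{ij}\mathbf c_j=n\int_{\Omega_i}x\,dx$ for all $i$;
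\item[(ii)] $|a_i|+|\mathbf c_i|\le C\kappa_i$ and $1+|\xi_{ij}|\le Cr_{ij}^{-2}$;
\item[(iii)] $\sum_{i<j}r_{ij}^{n+1}h(\xi_{ij})\le C\dd$, where
\[
\dd:=\Psi_1(\Gamma_0,\kappa,0)+\frac12\sum_{i<j}w_{ij}\xi_{ij}-n\sum_i\int_{\Omega_i}u_i\,dx .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Order the cells so that $r_1\ge\cdots\ge r_k$, and note that $r_1\le C$. Define $\mathbf c_i$ by (i). The matrix $F$ is positive definite with non-positive off-diagonal entries, so $F^{-1}$ has non-negative entries. Since $F\kappa=nV$, it follows that $|\mathbf c_i|\le\kappa_i$.

Choose $a$ to minimize $\sum w_{ij}h(\xi_{ij})$. A minimizer exists because $1+\xi_{0j}=|\mathbf c_j|^2+2a_j\kappa_j$. Suppose that $|a_i|\le C\kappa_i$ for all $i<j$. Compare with the choice $a_j=\cdots=a_k=0$, for which the terms involving an index at least $j$ sum to at most $Cr_j^{n-1}$. We obtain $r_j^{n+1}h(\xi_{0j})\le Cr_j^{n-1}$, and hence $|a_j|\le C\kappa_j$. Induction on $j$ proves (ii).

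To prove (iii), we apply Lemma \ref{lem:support} at a suitable matrix near $\Gamma_0$. Write $P(\zeta)=\Psi_1(\Gamma_\zeta,\kappa,0)$ and
\[
T(\zeta)_{ij}:=w_{ij}(\Gamma_\zeta,\kappa,0)/w_{ij}=2\,\partial_{\zeta_{ij}}P(\zeta)/w_{ij}.
\]
By Lemma \ref{lem:estimates}, $T$ is holomorphic and bounded by $C$ on $\{|\zeta|_\infty<\eta\}$. By Lemma \ref{lem:nondeg}, $|\det DT(0)|\ge c$. So $DT(0)^{-1}$ has bounded entries, and the inverse function theorem applies with dimensional constants. Thus for $|\theta|_\infty\le c$ there is a real $\zeta$ with $T(\zeta)_{ij}=1-\theta_{ij}$ and $|\zeta|_\infty\le C|\theta|_\infty$.

We also need this bound in the weighted norm. The matrices $DT(t\zeta)$, $0\le t\le1$, and their average are self-adjoint for $\|\cdot\|_w$. They have bounded entries and determinants bounded away from zero, so their eigenvalues have moduli in $[c,C]$. Therefore
\begin{equation}\label{eq:weighted}
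\|\zeta\|_w\le C\|\theta\|_w,\qquad |P(0)-P(\zeta)+\scalar{\nabla P(\zeta),\zeta}|\le C\|\theta\|_w^2 .
\end{equation}

Take $\theta_{ij}=\sigma h'(\xi_{ij})$, where $\sigma=\sigma(n)>0$ is small. The minimality of $a$ gives $\sum w_{ij}\theta_{ij}\kappa_{ij}e_{ij}=0$, which says that $F(\Gamma_\zeta,\kappa,0)\kappa=nV$. So Lemma \ref{lem:support} applies with $\Gamma=\Gamma_\zeta$, and
\[
n\sum_i\int_{\Omega_i}u_i\le P(\zeta)+\scalar{\nabla P(\zeta),\xi-\zeta}.
\]
Together with \eqref{eq:weighted}, this yields
\[
\dd\ge\frac12\sum w_{ij}\theta_{ij}\xi_{ij}-C\|\theta\|_w^2\ge\Big(\frac\sigma2-C\sigma^2\Big)\sum w_{ij}\xi_{ij}h'(\xi_{ij})\ge c\sum w_{ij}h(\xi_{ij}).\qedhere
\]
\end{proof}

\section{Continuation to negative curvature}\label{sec:local}

\subsection{A family of metrics}

For $z=(p,K)\in\R^n\times\R$, set
\[
\ell_z(x):=1+\scalar{p,x}+\tfrac14(|p|^2+K)|x|^2 .
\]
The metric $g_z:=g_{\ell_z}$ has curvature $K$. We also allow complex $z$ in
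\[
\cN:=\{(p,K)\in\mathbb C^n\times\mathbb C;\ |p|<\delta,\ |K|<\delta^2\},
\]
where $\delta=\delta(n)$ is small.

Let $\Box$ be the wave operator of $(\Q,[\cdot,\cdot])$. In the coordinates $\ell=a+\scalar{p,x}-\frac\beta2|x|^2$, it equals $\Delta_p+2\partial_a\partial_\beta$. Restrict a function homogeneous of degree $-s$ to $\{a=1\}$, and substitute $K=-|p|^2-2\beta$. Then $\Box$ becomes
\[
\cL_s:=\Delta_p+4K\partial_K^2+(4s+4-2n)\partial_K .
\]
For $K=|\zeta|^2$, the operator $\cL_m$ is the Laplacian in $(p,\zeta)\in\R^n\times\R^n$, and $\cL_n$ is the Laplacian in $(p,\zeta)\in\R^n\times\R^{n+2}$. Evaluation at a point $x$ is a null linear functional on $\Q$, so $\Box\,\ell(x)^{-s}=0$.

The following is an inhomogeneous form of \'Asgeirsson's mean-value theorem.

\begin{lemma}\label{lem:mean}
Let $f$ be holomorphic on $\cN$ with $|\cL_mf|\le M$. Then for $0<\eps\le\delta^2/2$,
\[
\Big|\avg_{|p|^2=\eps}f(p,0)-f(0,-\eps)-\frac\eps{2n}\cL_mf(0)\Big|\le CM\eps^2 .
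\]
\end{lemma}

\begin{proof}
Let $b_j=\prod_{i=1}^j(4i(i-1)+2ni)$, so that $b_0=1$, $b_1=2n$ and $b_ib_j\le b_{i+j+1}$. Expand
\[
\avg_{|p|^2=s}f(p,K)=\sum\phi_{i,j}\frac{s^iK^j}{b_ib_j},\qquad \avg_{|p|^2=s}\cL_mf(p,K)=\sum\chi_{i,j}\,s^iK^j .
\]
Then $\phi_{i+1,j}+\phi_{i,j+1}=b_ib_j\chi_{i,j}$, and $|\chi_{i,j}|\le M\delta^{-2(i+j)}$ by Cauchy's estimates. Telescoping gives
\[
\avg_{|p|^2=\eps}f(p,0)-f(0,-\eps)=\sum_{i,j\ge0}(-1)^j\frac{b_ib_j}{b_{i+j+1}}\,\chi_{i,j}\,\eps^{i+j+1},
\]
and the estimate follows.
\end{proof}

Let $\Omega$ be a cluster in the closed unit ball, and let $A(z)$ and $V(z)$ be its perimeter and volume in $g_z$. Apply the lemma to $f=\ell_z(x)^{-m}$, with $M=0$, and integrate over the interfaces. Since the metrics $g_{(p,0)}$ are flat, Theorem \ref{thm:Euclid} gives
\begin{equation}\label{eq:average}
A(0,-\eps)=\avg_{|p|^2=\eps}A(p,0)\ge\avg_{|p|^2=\eps}I_0(V(p,0)).
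\end{equation}
It remains to prove a statement about the volumes $V_i(z)=\int_{\Omega_i}\ell_z^{-n}dx$.

\begin{proposition}\label{prop:volumes}
There is $\eps=\eps(n)\in(0,\delta^2/2]$ such that, in the setting of Proposition \ref{prop:moment},
\[
\avg_{|p|^2=\eps}I_0(V(p,0))\ge I_{-\eps}(V(0,-\eps))+\frac{m\eps}{2n}\,\dd .
\]
If $\dd=0$, then $\Omega$ is a standard bubble.
\end{proposition}

\subsection{A comparison function}

Let $\kappa$, $r_i$, $u$, $\xi$ and $\dd$ be as in Proposition \ref{prop:moment}, with $C\ge r_1\ge\cdots\ge r_k$. Put
\[
\kappa_i(z):=[u_i,\ell_z]=\kappa_i+\scalar{\mathbf c_i,p}-\tfrac12a_i(|p|^2+K).
\]
By Proposition \ref{prop:moment}(ii), we may choose $\delta$ so that $(\Gamma_0,\kappa(z),K)\in\cP(\kappa)$ for all $z\in\cN$. In the rest of this section $\Psi_\nu$, $F$ and $w_{ij}$ are evaluated at this triple, unless stated otherwise. Define the holomorphic functions
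\[
\cJ(z):=\Psi_0+\scalar{\kappa(z),V(z)},\qquad R(z):=V(z)+\nabla\Psi_0 .
\]
For real $z$, let $\cI(z):=I_K(V(z))/m$. Then $\cJ\ge\cI$ by \eqref{eq:profile}, with equality at $z=0$. Also $R(0)=0$, and $\nabla_pR(0)=0$ by Proposition \ref{prop:moment}(i).

\begin{lemma}\label{lem:wave}
We have $\cL_m\cJ=2E$ and $\cL_nR_l=\sum_{i<j}\xi_{ij}\,\partial_lw_{ij}$, where
\[
E(z):=\Psi_1+\frac12\sum_{i<j}w_{ij}\xi_{ij}-n\sum_i\int_{\Omega_i}u_i\,\ell_z^{-n-1}dx .
\]
In particular, $E(0)=\dd$.
\end{lemma}

\begin{proof}
As functions of $\ell\in\Q$, $\cJ$ and $R$ are homogeneous of degrees $-m$ and $-n$. We have $\Box V=0$ and $\Box\scalar{\kappa,V}=-2n\sum_i\int_{\Omega_i}u_i\ell^{-n-1}$. On functions of $\kappa_i=[u_i,\ell]$ and $K=-[\ell,\ell]$, the operator $\Box$ acts as
\[
\mathcal D=\Gamma_\xi:\nabla^2-4\scalar{\kappa,\nabla}\partial_K-4K\partial_K^2-2(n+2)\partial_K .
\]
By \eqref{eq:derivatives} and \eqref{eq:Euler},
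\[
\mathcal D\Psi_0=\tr(F\Gamma_\xi)+\scalar{\kappa,\nabla\Psi_1}+\Psi_1=\sum_{i<j}w_{ij}\xi_{ij}+2\Psi_1 .
\]
This gives the first formula. The second follows from $\mathcal D\partial_l\Psi_0=\partial_l\mathcal D\Psi_0+4\partial_l\partial_K\Psi_0$.
\end{proof}

\subsection{Bounding the errors by the deficit}

\begin{lemma}\label{lem:E}
We have $|E|\le C\dd$ on $\cN$. If $\dd=0$, then $\Omega$ is a standard bubble.
\end{lemma}

\begin{proof}
Let $J\in\{0,\ldots,k\}$ be the largest index such that $|\xi_{ij}|\le\eta/2$ for all $i<j\le J$. If $J<k$, then $|\xi_{i,J+1}|>\eta/2$ for some $i\le J$, and so $r_{J+1}^{n+1}\le C\dd$. In either case, Proposition \ref{prop:moment}(iii) gives
\begin{equation}\label{eq:split}
\sum_{i<j\le J}r_{ij}^{n+1}\xi_{ij}^2+\sum_{i<j,\ j>J}r_{ij}^{n+1}(1+|\xi_{ij}|)\le C\dd .
\end{equation}

Let $\hat\xi_{ij}=\xi_{ij}$ for $i<j\le J$, and $\hat\xi_{ij}=0$ otherwise. Write $\hat\Psi:=\Psi_1(\Gamma_{\hat\xi},\kappa(z),K)$, and let $\hat\Psi^J$ be the same quantity formed with the first $J$ cells only (zero if $J=0$). For $1\le i\le J$, the ball $\{u_i\ge0\}$ lies in $\{|x|\le C\}$, where $\ell_z$ is close to $1$ if $\delta$ is small. By Lemma \ref{lem:rep} and analytic continuation,
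\[
\hat\Psi^J=n\int\max(u_0,\ldots,u_J)\,\ell_z^{-n-1}dx .
\]
Set $g:=\max(u_0,\ldots,u_J)-\sum_iu_i1_{\Omega_i}$. Then $E=E_1+n\int g\,\ell_z^{-n-1}dx$, where
\[
E_1=\Big(\Psi_1+\frac12\sum_{i<j}w_{ij}\hat\xi_{ij}-\hat\Psi\Big)+\frac12\sum_{i<j,\ j>J}w_{ij}\xi_{ij}+(\hat\Psi-\hat\Psi^J).
\]

Each of the three terms is $O(\dd)$ on $\cN$, by \eqref{eq:split} and Lemma \ref{lem:estimates}(ii).
\begin{itemize}
\item The first is a second-order Taylor remainder in $\xi$. Cauchy's estimates and the symmetry of mixed derivatives give $|\partial_{\xi_{ij}}\partial_{\xi_{i'j'}}\Psi_1|\le C\min(r_{ij},r_{i'j'})^{n+1}$. So this term is at most $C\sum r_{ij}^{n+1}\hat\xi_{ij}^2$ in modulus.
\item The second is bounded using $|w_{ij}|\le Cr_{ij}^{n+1}$.
\item For the third, multiply the curvatures $\kappa_j(z)$ with $j>J$ by $s\in[1,\infty)$. As $s\to\infty$, $\hat\Psi$ tends to $\hat\Psi^J$, and its $s$-derivative is $O(r_{J+1}^{n+1}s^{-n-2})$.
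\end{itemize}

The function $g$ is supported in $\{|x|\le C\}$, and it is non-negative outside $\bigcup_{j>J}\Omega_j$. On $\Omega_j$ we have $g\ge-\max u_j=-r_j(1+\xi_{0j})/2$. Since $|\Omega_j|\asymp r_j^n$, \eqref{eq:split} gives $\int g_-\le C\dd$. Moreover, $n\int g=\dd-E_1(0)\le C\dd$. Hence $\int|g|\le C\dd$, and the bound on $E$ follows.

If $\dd=0$, then $\xi=0$, $J=k$ and $g=0$ almost everywhere. This means that $\Omega=\Omega(u)$, where $u$ has Gram matrix $\Gamma_0$.
\end{proof}

\begin{lemma}\label{lem:gap}
For real $p$ with $|p|\le\delta/4$, we have $(\cJ-\cI)(p,0)\le C|p|^4\dd$.
\end{lemma}

\begin{proof}
For real $z\in\cN$, let $\bar\kappa$ attain the infimum defining $I_K(V(z))$. Both $\bar\kappa_i$ and $\kappa_i(z)$ are comparable to $\kappa_i$. Hence $\nabla^2\Psi_0\asymp\mathrm{diag}(r_i^{n+1})$ on the segment joining $\bar\kappa$ to $\kappa(z)$, and
\begin{equation}\label{eq:Bregman}
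\cJ-\cI\asymp\sum_ir_i^{n+1}(\kappa_i(z)-\bar\kappa_i)^2\asymp\sum_iR_i^2/r_i^{n+1}.
\end{equation}

Let $K=t^2>0$. The vector $t^nV(z)$ lists the volumes of $\Omega_1,\ldots,\Omega_k$ in the unit round metric $t^2g_z$. For $x\neq0$,
\[
\frac t{\ell_z(x)}=\frac4{|x|^2}\cdot\frac t{|p+2x/|x|^2|^2+t^2},
\]
so $(t/\ell_z(x))^n$ is a Poisson kernel of the half-space $\HH^{n+1}=\{(p,t);\ t>0\}$. Hence $t^nV(z)$ is harmonic there, and Theorem \ref{thm:Schwarz} gives, for $z\in\cN$,
\[
0\le(\Delta_{\HH^{n+1}}+m)(t^m\cI)=t^{m+2}\cL_m\cI .
\]

Regard $\cJ-\cI$ as a smooth function on the ball of radius $\delta$ in $\R^{2n}$. It is non-negative and vanishes at the origin. By Lemmas \ref{lem:wave} and \ref{lem:E}, its Laplacian is at most $C\dd$. Its mean over the ball is therefore at most $C\dd$.

Now regard $R_l$ as a function on the ball $B_\delta\subset\R^{2n+2}$. Passing from $\R^{2n}$ to $\R^{2n+2}$ multiplies the measure in the variables $(p,K)$ by a constant multiple of $K\le\delta^2$. So \eqref{eq:Bregman} gives $\|R_l\|^2_{L^2(B_\delta)}\le Cr_l^{n+1}\dd$. By Lemmas \ref{lem:wave} and \ref{lem:estimates}(ii) and Proposition \ref{prop:moment}(ii),(iii), we have on $\cN$
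\[
|\cL_nR_l|^2\le Cr_l^{n+1}\sum_{i<j}r_{ij}^{n+3}\xi_{ij}^2\le Cr_l^{n+1}\sum_{i<j}r_{ij}^{n+1}h(\xi_{ij})\le Cr_l^{n+1}\dd .
\]
Cauchy's estimates give the same bound for $\|\Delta R_l\|^2_{C^1(B_{\delta/2})}$. By interior elliptic estimates, $\|R_l\|^2_{C^2(B_{\delta/4})}\le Cr_l^{n+1}\dd$. Since $R_l$ and $\nabla_pR_l$ vanish at the origin, $R_l(p,0)^2\le C|p|^4r_l^{n+1}\dd$. We conclude by \eqref{eq:Bregman}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volumes}]
Apply Lemma \ref{lem:mean} to $\cJ$, and use Lemmas \ref{lem:wave}, \ref{lem:E} and \ref{lem:gap}. For $\eps\le\delta^2/16$,
\[
\avg_{|p|^2=\eps}\cI(p,0)\ge\avg_{|p|^2=\eps}\cJ(p,0)-C\eps^2\dd\ge\cJ(0,-\eps)+\Big(\frac\eps n-C\eps^2\Big)\dd .
\]
Since $\cJ\ge\cI$, any sufficiently small $\eps=\eps(n)$ will do. The case $\dd=0$ was treated in Lemma \ref{lem:E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diameter}]
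The metric $\eps g_{(0,-\eps)}$ is a Poincar\'e model of $\HH^n$ in which $\{|x|\le1\}$ has radius at least $\bar r_n:=\sqrt\eps$. After an isometry and a rescaling, \eqref{eq:average} and Proposition \ref{prop:volumes} give the inequality. Equality forces $\dd=0$, so $\Omega$ is standard.
\end{proof}

\section{Proof of the main theorem}

We pass from small diameter to small volume by a cutting argument of a standard type. Write $I=I_{-1}$.

\begin{lemma}\label{lem:subadd}
There is $c_0=c_0(n)>0$ such that, for $v',v''\in[0,\infty)^k$ with $|v'|+|v''|\le c$,
\[
I(v')+I(v'')-I(v'+v'')\ge c_0\min(|v'|,|v''|)^{m/n}.
\]
\end{lemma}

\begin{proof}
By monotonicity and upper semi-continuity, we may assume that all entries are positive.

We claim that for the standard bubble of volume $v$, every entry of $F^{-1}=(F^{ij})$ is at least $c|v|^{-1-1/n}$. The entries are non-negative, and $F^{jj}\ge1/F_{jj}\ge cr_j^{-n-1}$. If $i\ne j$ and $r_i\le r_j$, then $w_{ij}\asymp F_{ii}$ and
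\[
F_{ii}F^{ij}=\sum_{l\ne0,i}w_{il}F^{lj}\ge w_{ij}F^{jj}.
\]
This proves the claim.

Assume that $|v'|\le|v''|$. Since $\nabla^2I=-mF^{-1}$ and $I(v)\to0$ as $v\to0$, the left-hand side in the lemma equals
\[
-\int_0^1\!\!\int_0^1\partial_s\partial_tI(sv'+tv'')\,ds\,dt\ge c\int_0^1\!\!\int_0^1\frac{|v'||v''|\,ds\,dt}{(s|v'|+t|v''|)^{1+1/n}} .
\]
The region $t\le|v'|/|v''|$ contributes at least $c|v'|^{m/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:profile}, a standard bubble of volume $v$ exists and is unique up to isometry. Allowing empty cells, put $D(\Omega):=A(\Omega)-I(V(\Omega))$. Let $W=\bigcup_{i\ge1}\Omega_i$, and suppose that $0<|W|\le\bar v_n$ and $D(\Omega)\le0$. We claim that if $\bar v_n$ is small, then one of the following holds:
\begin{enumerate}
\item[(a)] $W$ lies in a ball of radius $\bar r_n$;
\item[(b)] some cluster $\Omega''$ of total volume at most $(1-c)|W|$ satisfies $D(\Omega'')<D(\Omega)$.
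\end{enumerate}

We have $\mathrm{Per}(W)\le A(\Omega)\le C|W|^{m/n}$. Cover $\HH^n$, with bounded overlap, by balls $B$ of volume $2|W|$. Their radius $\varrho$ is at most $C|W|^{1/n}$. The relative isoperimetric inequality gives
\[
\mathrm{Per}(W)\ge c\sum_B|W\cap B|^{m/n}\ge\frac{c|W|}{\sup_B|W\cap B|^{1/n}} .
\]
So some ball $B_\varrho$ of the cover satisfies $|W\cap B_\varrho|\ge c|W|$.

Let $B_r$ be the concentric balls, and let $\mu(r)=|W\setminus B_r|$. Cutting the cells along $\partial B_r$ produces a cluster $\Omega'$ inside $B_r$ and a cluster $\Omega''$ outside. For almost every $r$ we have $A(\Omega')+A(\Omega'')=A(\Omega)+2|\mu'(r)|$. By Lemma \ref{lem:subadd}, for almost every $r>\varrho$,
\[
D(\Omega)\ge D(\Omega')+D(\Omega'')+c_1\mu(r)^{m/n}-2|\mu'(r)|,\qquad c_1=c_1(n)>0 .
\]
Set $\varrho'=\varrho+2n|W|^{1/n}/c_1$, and take $\bar v_n$ so small that $\varrho'\le\bar r_n$. If $2|\mu'|\ge c_1\mu^{m/n}$ almost everywhere on $(\varrho,\varrho')$, then integration gives $\mu(\varrho')=0$, which is (a). Otherwise we may cut at a radius in $(\varrho,\varrho')$ where this inequality fails. There $D(\Omega')\ge0$ by Theorem \ref{thm:diameter}, and (b) follows. This proves the claim.

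Suppose that $D(\Omega)<0$. Theorem \ref{thm:diameter} excludes (a), so we may iterate (b). We obtain clusters whose total volumes tend to zero and whose deficits stay below $D(\Omega)$. This contradicts $D\ge-I(V)\ge-C|V|^{m/n}$. Hence $D\ge0$ for every cluster of total volume at most $\bar v_n$.

If $D(\Omega)=0$, then (b) is now impossible. So (a) holds, and $\Omega$ is standard by Theorem \ref{thm:diameter}.
\end{proof}

\section{Concluding remarks}

The proof uses no compactness argument, so $\bar v_n$ could in principle be computed. We have not tried to do so.

We have not proved the conjecture for large volumes. By analyticity, the identity in \eqref{eq:average} holds for every $\eps<4$. The hyperbolic multi-bubble inequality for all bounded clusters would therefore follow if
\[
\avg_{|p|^2=\eps}I_0(V(p,0))\ge I_{-\eps}(V(0,-\eps))
\]
held for all $\eps<4$ and all disjoint measurable subsets of the unit ball, where $I_{-\eps}$ is the perimeter of the standard bubble. Proposition \ref{prop:volumes} proves this when $\eps$ is so small that the first term of the series in Lemma \ref{lem:mean} dominates. For larger $\eps$ we have no control over the sign of the remaining terms.

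\end{document}
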